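\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bv}{\mathbf v}
\newcommand{\bH}{\mathbf H}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Existence and uniqueness of large-amplitude steady solutions on an interval for hyperbolic-parabolic systems,\\ with a sharp threshold for polytropic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

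\begin{document}
\maketitle

\begin{abstract}
We consider steady inflow-outflow solutions on an interval for hyperbolic-parabolic conservation laws with a convex entropy. We prove that solutions with almost-constant data are globally unique, and we replace the properness hypothesis in the existence result of Melinand and Zumbrun by structural conditions. This gives existence for arbitrary data in gas dynamics and magnetohydrodynamics, for every equation of state whose pressure blows up at maximal density. Convexity of the equation of state alone does not suffice.

We then take up the open problem of large-data uniqueness for polytropic gases. The answer depends on the ratio of viscosity $\alpha$ to heat diffusivity $\nu$. Uniqueness holds for all data at Prandtl number at most $9/8$, but for every adiabatic exponent $\gamma>1$ it fails when $\alpha/\nu$ is large. For $1<\gamma\le 3/2$ it holds if and only if $2(\gamma-1)\alpha\le\nu$.
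\end{abstract}

\section{Introduction}\label{s:intro}
This paper concerns the ``1D shock tube problem'' of steady viscous flow through a bounded interval. The isentropic case was treated in \cite{MelZ}, and existence for polytropic gases was proved by Barker, Melinand and Zumbrun \cite{BMZ}. For general systems, Melinand and Zumbrun \cite{MZ} proved local existence, local uniqueness and stability for almost-constant data, global uniqueness for exactly constant data, and large-data existence provided that a certain shooting map is proper.

They left two questions on large data open: whether existence holds for general equations of state and for magnetohydrodynamics (MHD), and whether the uniqueness observed numerically in \cite{BMZ} for polytropic gases can be proved. Our purpose is to strengthen their general results and to address both questions.

\subsection{Equations and assumptions}\label{s:eqs}
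As in \cite{MZ}, we seek steady solutions of
\begin{equation}\label{cl}
f^0(U)_t+f(U)_x=(B(U)U_x)_x,\quad 0<x<1,\qquad U(0)=U_0,\quad U_{II}(1)=U_{1II},
\end{equation}
where $U=(U_I,U_{II})$ ranges in an open subset of $\R^r\times\R^d$, $f=(f_I,f_{II})$ and $B=\diag(0,B_{22})$. The following assumptions are part of those made in \cite[\S2.4]{MZ}.

\medskip
\noindent(\textbf{A1}) The coefficients are smooth, $\det B_{22}>0$, and $(df_I)_I$ is invertible.

\medskip
\noindent(\textbf{A2}) For fixed $U_{II}$, the map $f_I(\cdot,U_{II})$ is one-to-one.

\medskip
\noindent(\textbf{A3}) There is a convex entropy $\eta$ with flux $q$. With $W=d\eta/df^0$, we have $dq=W\cdot df$, and $(dW\,V)\cdot BV>0$ whenever $BV\ne0$.

\medskip
Our main example is planar MHD,
\begin{equation}\label{mhd}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+(\rho u^2+P+\tfrac12|\bH|^2)_x&=(\alpha u_x)_x,\\
(\rho\bv)_t+(\rho u\bv-H_*\bH)_x&=(\mu\bv_x)_x,\\
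\bH_t+(u\bH-H_*\bv)_x&=(\sigma\bH_x)_x,\\
(\rho E+\tfrac12|\bH|^2)_t+\big(u(\rho E+P+|\bH|^2)-H_*\bH\cdot\bv\big)_x&\\
=(\alpha uu_x+\mu\bv\cdot\bv_x+\sigma\bH\cdot\bH_x&+\kappa T_x)_x .
\end{aligned}
\end{equation}
Here $\bv,\bH\in\R^2$ are the transverse velocity and magnetic field, $H_*$ is a constant, and $E=e+\frac12(u^2+|\bv|^2)$. Pressure and internal energy are given by $P=-\mathsf f_\tau$ and $e=\mathsf f-T\mathsf f_T$, where $\tau=1/\rho$. The free energy $\mathsf f(\tau,T)$ is smooth for $\tau>\tau_0\ge0$, $T>0$. One prescribes $(\rho,u,\bv,\bH,T)$ at $x=0$ and $(u,\bv,\bH,T)$ at $x=1$. The mass flux is $m=\rho_0u_0$, and the data are \emph{admissible} if $m>0$ and $u>m\tau_0$, $T>0$ at both ends.

Deleting $\bv$ and $\bH$ gives gas dynamics. By a \emph{polytropic gas} we mean, as in \cite{BMZ}, the case $\tau_0=0$, $P=\Gamma\rho e$, $e=c_vT$, with positive constants $\Gamma,c_v,\alpha,\kappa$. We write
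\[
\gamma=1+\Gamma,\qquad \nu=\kappa/c_v,\qquad \theta=\alpha/\nu .
\]

\subsection{Main results}\label{s:main}
In Section \ref{s:general} we treat general systems. Under (A1)--(A3) alone, the solution for almost-constant data is unique among \emph{all} steady solutions (Theorem \ref{t:small}). We then prove existence for arbitrary data (Theorem \ref{t:exist}) under two structural conditions, which involve the flux only through a barrier at maximal density. For gas dynamics and MHD the theorem applies as soon as $P\to+\infty$ when $\tau\to\tau_0$, without any convexity or growth assumption (Corollary \ref{c:mhd}). If this condition is dropped, existence can fail even for a strictly convex equation of state (Proposition \ref{p:nonexist}).

In Section \ref{s:poly} we turn to polytropic gases. Theorem \ref{t:poly} states that
\begin{align*}
\theta\le\max\Big\{\frac{3}{2\gamma},\frac1{2\Gamma}\Big\}\ &\Longrightarrow\ \text{all admissible data have exactly one solution},\\
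\theta\ge1\ \text{ and }\ \theta>\frac1{2\Gamma}\ &\Longrightarrow\ \text{an open set of data has at least three solutions}.
\end{align*}
So uniqueness for polytropic gases is false in general, for every $\gamma>1$. For $\gamma\le3/2$ the two cases are complementary, and the exact threshold is $2\Gamma\alpha=\nu$.

In the absence of bulk viscosity, the Prandtl number is $\mathrm{Pr}=\frac34\gamma\theta$. Uniqueness thus holds whenever $\mathrm{Pr}\le9/8$, which covers the usual values for air and for monatomic gases. For $\gamma=7/5$ it holds precisely when $\mathrm{Pr}\le21/16$.

\subsection{Discussion and open problems}\label{s:disc}
The combination of shooting, entropy and Brouwer degree is due to \cite{BMZ,MZ}, as is the reduction of uniqueness to the sign of a Jacobian. The gradient structure in entropy variables is classical \cite{Go,KSh}. What we add in Section \ref{s:general} is the use of the resulting Lyapunov function from both ends of the interval to bound the constants of integration.

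The only earlier example of nonuniqueness for this problem that we know is the numerical one of \cite{BMZ}, for an artificial equation of state. For a different model, without heat conduction and with temperature-dependent viscosity, Fang, Jiang and Sun \cite{FJS} found two solutions. Our example is built on the viscous shock profile \cite{Gi} in the limit of infinite Mach number. It is close in spirit to the unstable half-line boundary layers of Serre and Zumbrun \cite{SZ}. Existence of large half-line layers has recently been classified in \cite{WYY,WWY}. The variable $Y$ of Section \ref{s:poly} is the one that decouples the equations in Becker's case $\mathrm{Pr}=3/4$ \cite{Be}.

We do not determine the exact threshold when $\gamma>3/2$. The range $3/(2\gamma)<\theta<1$ remains undecided there, except that uniqueness fails near its upper end. For $\gamma=5/3$ this range is $0.9<\theta<1$. Spectral stability of large solutions in the uniqueness range is also open.

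\section{Existence and uniqueness for systems with convex entropy}\label{s:general}

\subsection{The profile equation}
Fix $U_0$, and put $z=U_{II}$, $z_0=U_{0II}$, $z_1=U_{1II}$. By (A1)--(A2), the set $\{f_I=f_I(U_0)\}$ is a smooth graph over an open set of values of $z$. Let $\Omega$ be the component of that open set containing $z_0$. Clearly $z_1\in\Omega$ is necessary for existence. Let $\cB,F,w,\phi$ be the restrictions to the graph of $B_{22}$, $f_{II}$, $W_{II}$ and $W_{II}\cdot f_{II}-q$. Steady solutions are the solutions of
\begin{equation}\label{ode}
\cB(z)z'=F(z)+c,\qquad z(0)=z_0,
\end{equation}
for some $c\in\R^d$, that satisfy $z(1)=z_1$. Since $df_I=0$ along the graph, (A1) and (A3) give
\begin{equation}\label{G}
d\phi=F\cdot dw,\qquad \cG_z(\xi):=(dw(z)\xi)\cdot\cB(z)\xi>0\ \ (\xi\ne0),\qquad \det\cB>0 .
\end{equation}
From now on we use only \eqref{G}. It implies that, along solutions of \eqref{ode},
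\begin{equation}\label{lyap}
\cL_c(z)'=\cG_z(z')\ge0,\qquad\text{where }\ \cL_c:=\phi+c\cdot w .
\end{equation}

Let $\cC$ be the open set of all $c$ for which the solution of \eqref{ode} exists in $\Omega$ on $[0,1]$. Define $\Psi:\cC\to\Omega$ by $\Psi(c)=z(1)$. A solution is \emph{nondegenerate} if $\det d\Psi(c)\ne0$. The first lemma is from \cite[\S\S2.3--2.4]{MZ}; we include its short proof.

\begin{lemma}\label{l:const}
We have $\Psi^{-1}(z_0)=\{c_*\}$, where $c_*=-F(z_0)$, and $\det d\Psi(c_*)>0$.
\end{lemma}

\begin{proof}
If $z(1)=z_0$, then $z$ is constant by \eqref{lyap}. Next,
\[
d\Psi(c_*)=\Big(\int_0^1\exp(s\tilde A)\,ds\Big)\cB^{-1},\qquad \tilde A=\cB^{-1}dF,
\]
evaluated at $z_0$. By \eqref{G}, $dw^TdF$ is symmetric and $dw^T\cB$ has positive definite symmetric part. If $\tilde A\xi=it\xi$ with $t$ real and $\xi\neq0$, the imaginary part of $\xi^*dw^TdF\,\xi=it\,\xi^*dw^T\cB\xi$ gives $t=0$. Hence the factors $\int_0^1\exp(s\lambda)\,ds$, for $\lambda$ an eigenvalue of $\tilde A$, are positive or occur in nonzero conjugate pairs.
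\end{proof}

For large $c$, the profile equation is governed near both endpoints by the flux-independent equation
\begin{equation}\label{fast}
\cB(\zeta)\dot\zeta=c .
\end{equation}

\begin{lemma}\label{l:fast}
Let $c_j\in\cC$ satisfy $|c_j|\to\infty$, $c_j/|c_j|\to c$ and $\Psi(c_j)\to z_1\in\Omega$. Then
\[
c\cdot w(z_0)\le c\cdot w(\zeta)\le c\cdot w(z_1)
\]
for every $\zeta$ on the forward orbit of $z_0$, or on the backward orbit of $z_1$, under \eqref{fast}.
\end{lemma}

\begin{proof}
Let $z_j$ be the solution of \eqref{ode} with constant $c_j$. By continuous dependence, $z_j(s/|c_j|)$ converges to the forward orbit of $z_0$ at time $s$, and $z_j(1-s/|c_j|)$ to the backward orbit of $z_1$ at time $-s$. By \eqref{lyap},
\[
\cL_{c_j}(z_0)\le\cL_{c_j}(z_j(x))\le\cL_{c_j}(\Psi(c_j)),\qquad 0\le x\le1.
\]
Divide by $|c_j|$ and pass to the limit.
\end{proof}

\subsection{Global uniqueness for almost-constant data}

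\begin{theorem}\label{t:small}
Assume (A1)--(A3), or only \eqref{G}. For every $U_0$ there is $\delta>0$ such that, if $|U_{1II}-U_{0II}|<\delta$, problem \eqref{cl} has exactly one steady solution. This solution is nondegenerate, and tends to the constant $U_0$ as $U_{1II}\to U_{0II}$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:const} and the inverse function theorem, it suffices to show that $\Psi(c_j)\to z_0$ implies $c_j\to c_*$.

Along \eqref{fast}, $c\cdot w$ has derivative $\cG_\zeta(\dot\zeta)>0$. So Lemma \ref{l:fast}, with $z_1=z_0$, shows that $(c_j)$ is bounded. By \eqref{lyap}, the corresponding solutions satisfy $\int_0^1\cG_{z_j}(z_j')\,dx\to0$. On a small closed ball around $z_0$, $\cG$ is uniformly positive. By the Cauchy--Schwarz inequality, $z_j$ cannot leave this ball for large $j$, and therefore $z_j\to z_0$ in $H^1(0,1)$. Thus $c_j=\int_0^1(\cB(z_j)z_j'-F(z_j))\,dx\to c_*$.
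\end{proof}

This solution is necessarily the one constructed in \cite[\S2.3]{MZ}, where its spectral stability is shown for symmetrizable systems.

\subsection{Global existence for general data}
We introduce an escape condition and a completeness condition.

\medskip
\noindent(\textbf{E}) For each $c\ne0$ there is a sign $\pm$ such that $\pm c\cdot w\to+\infty$ along every maximal forward orbit of $\cB(\zeta)\dot\zeta=\pm c$ in $\Omega$.

\medskip
\noindent(\textbf{C}) On $\Omega$, the form $\cG$ dominates a complete Riemannian metric of a domain $\hat\Omega\supset\Omega$. Either $\Omega=\hat\Omega$, or $\Omega=\hat\Omega\cap\{z^1>z_*\}$, with $z^1$ the first coordinate. In the second case the first component of $\cB^{-1}(F+c)$ is positive for $z^1$ close to $z_*$, uniformly for $(z,c)$ in compact subsets of $\hat\Omega\times\R^d$.

\medskip
For instance, both conditions hold, whatever the flux, if $w$ is a diffeomorphism onto $\R^d$ and $\cB\,dw^{-1}$ is bounded and uniformly positive.

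\begin{theorem}\label{t:exist}
Assume \eqref{G}, (E) and (C). Then $\Psi:\cC\to\Omega$ is proper and has degree one. In particular, for every $z_1\in\Omega$ the set of steady solutions is nonempty and compact.
\end{theorem}

\begin{proof}
Let $\Psi(c_j)\to z_1\in\Omega$. By Lemma \ref{l:fast} and (E), the sequence $(c_j)$ is bounded. Indeed, the sign $+$ would contradict the upper bound on the forward orbit, and the sign $-$ the lower bound on the backward orbit.

By \eqref{lyap}, $\int_0^1\cG_{z_j}(z_j')\,dx$ is then bounded, and so is the $\cG$-length of the curves $z_j$. By completeness these curves stay in a compact subset of $\hat\Omega$. In the second case of (C), $z_j^1$ increases whenever it is close to $z_*$, so it stays away from $z_*$. In both cases the curves lie in a fixed compact subset of $\Omega$. Every limit point of $(c_j)$ therefore belongs to $\cC$, and $\Psi$ is proper.

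As $\Omega$ is connected, the Brouwer degree of $\Psi$ does not depend on the target. At $z_0$ it equals one by Lemma \ref{l:const}.
\end{proof}

\subsection{Gas dynamics and magnetohydrodynamics}

\begin{corollary}\label{c:mhd}
Suppose that $P(\tau,T)\to+\infty$ as $\tau\to\tau_0$, locally uniformly in $T>0$. Let $\alpha,\mu,\sigma,\kappa$ be smooth functions of $(\rho,T)$ lying between two positive constants. Then Theorem \ref{t:exist} applies to \eqref{mhd} and to gas dynamics. In particular, a steady solution exists for all admissible data.
\end{corollary}

\begin{proof}
Put $y=(u,\bv,\bH)$ and $z=(y,T)$, so that $\Omega=\{u>m\tau_0,\ T>0\}$. Let $\cA=\diag(\alpha,\mu,\mu,\sigma,\sigma)$ and
\[
\psi=\tfrac m2(u^2+|\bv|^2)+\tfrac12u|\bH|^2-H_*\bH\cdot\bv-m\,\mathsf f(u/m,T).
\]
The steady equations take the form \eqref{ode} with
\[
\cB z'=(\cA y',\ y\cdot\cA y'+\kappa T'),\qquad F=(\nabla_y\psi,\ y\cdot\nabla_y\psi+T\psi_T-\psi).
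\]
Conditions \eqref{G} hold with
\[
w=\frac{(y,-1)}T,\qquad \phi=\frac\psi T,\qquad \cG=\frac{dy\cdot\cA\,dy}{T}+\kappa\,\frac{dT^2}{T^2}.
\]
In the coordinates $(y,2\sqrt T)$, the form $\cG$ dominates a multiple of the hyperbolic metric of the half-space $\hat\Omega=\{T>0\}$, which is complete. The first equation is $\alpha u'=mu+P+\frac12|\bH|^2+c_1$. This gives (C).

For (E), write $c=(\bc,c_0)$ and $j=\bc\cdot y-c_0$. Then $c\cdot w=j/T$, and \eqref{fast} reads
\[
\cA\dot y=\bc,\qquad \kappa\dot T=-j,\qquad\text{so that}\quad \frac{dj}{ds}=\bc\cdot\cA^{-1}\bc .
\]
Replacing $c$ by $-c$ if necessary, we may assume that either $\bc\ne0$ and $c_1\ge0$, or $\bc=0$ and $c_0<0$. Then $u$ is nondecreasing and $\dot y$ is bounded. Moreover, $j$ either grows at least linearly or is a positive constant. The orbit therefore continues until $T$ reaches $0$. This happens in finite time, with $j$ tending to a positive limit. Hence $j/T\to+\infty$.

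For gas dynamics, delete $\bv$ and $\bH$.
\end{proof}

The condition on the pressure cannot be replaced by convexity.

\begin{proposition}\label{p:nonexist}
Consider gas dynamics with constant $\alpha,\kappa$, with $\tau_0=0$, and with $e=c_vT$, $P=\Gamma e/(1+\tau)$. This corresponds to the strictly convex equation of state $e=(1+\tau)^{-\Gamma}\exp(S/c_v)$, $S$ being the specific entropy. There are admissible data with no steady solution.
\end{proposition}

\begin{proof}
Take $m=1$. The profile equations are
\[
\alpha u'=u+\frac{\Gamma e}{1+u}+c_1,\qquad \nu e'=e-\frac{u^2}2-c_1u+c_2 .
\]
In terms of $\tilde u=1+u$, and after a change of constants, they are the polytropic profile equations. The latter are invariant under $(\tilde u,e)\mapsto(\lambda\tilde u,\lambda^2e)$, again up to a change of constants.

Consider the polytropic solutions going from $(\tilde u,e)=(1,1)$ to $(1,2)$. Each satisfies $\alpha\tilde u'(1)-\alpha\tilde u'(0)=\Gamma>0$, and hence $\min\tilde u<1$. They form a compact set by Corollary \ref{c:mhd}. So there is $u_*\in(0,1)$ such that $\min\tilde u\le u_*$ for all of them.

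Choose $1<\lambda<1/u_*$, and take $u_0=u_1=\lambda-1$, $\rho_0=1/u_0$, $e_0=\lambda^2$, $e_1=2\lambda^2$. A solution for these data would have $u>0$. Then $((1+u)/\lambda,\,e/\lambda^2)$ would be one of the above solutions, with first component larger than $1/\lambda>u_*$. This is impossible.
\end{proof}

\section{Uniqueness and nonuniqueness for polytropic gases}\label{s:poly}

\begin{theorem}\label{t:poly}
Consider a polytropic gas with $\gamma=1+\Gamma>1$ and $\theta=\alpha/\nu$.

(i) If $\theta\le\max\{3/(2\gamma),1/(2\Gamma)\}$, then for all admissible data there is exactly one steady solution, and it is nondegenerate.

(ii) If $\theta\ge1$ and $\theta>1/(2\Gamma)$, then there is a nonempty open set of admissible data having at least three steady solutions, one of them with $\det d\Psi<0$. If $\gamma>3/2$, the same is true for all $\theta<1$ sufficiently close to $1$.

In particular, for $1<\gamma\le3/2$, uniqueness holds for all data if and only if $2\Gamma\alpha\le\nu$.
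\end{theorem}

\subsection{The Jacobian of the profile map}
Rescale $x$ by $m/\alpha$, so that the interval becomes $[0,\ell]$ with $\ell=m/\alpha$. Every $\ell>0$ occurs for a suitable $\rho_0$. With $(a,b)=-c/m$ and $Y=e/\theta+u^2/2$, the profile equations are
\begin{equation}\label{prof}
u'=u-a+\frac{\Gamma e}u,\qquad Y'=\gamma e+\frac{u^2}2-b,\qquad u,e>0 .
\end{equation}
We use the notation
\[
g=\Gamma\theta,\qquad k=\gamma\theta-1,\qquad v=u-a,\qquad \beta=\frac vu,\qquad b_*=b-\frac{a^2}2 .
\]
The hypothesis of Theorem \ref{t:poly}(i) is $\min\{g,k\}\le\frac12$. From \eqref{prof},
\begin{equation}\label{eeq}
e'=\theta\big(e-\tfrac12v^2-b_*\big),\qquad e''=\theta(e'-vu').
\end{equation}
Since $u'>0$ wherever $u\ge a$, \emph{once $u$ reaches $a$ it is strictly increasing from then on}.

The Jacobian matrix of \eqref{prof} in the variables $(u,Y)$ is
\[
M=\begin{pmatrix}1-g-\Gamma e/u^2&g/u\\-ku&\gamma\theta\end{pmatrix}.
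\]
If $Z'=MZ$, then $(p,q)=\exp(-\int_0^x\tr M)\,Z$ solves
\begin{equation}\label{pq}
p'=-\gamma\theta p+\frac gu\,q,\qquad q'=-kup+\Big(g-1+\frac{\Gamma e}{u^2}\Big)q .
\end{equation}
(In this section $q$ no longer denotes the entropy flux.) Let $\Pi$ be the fundamental matrix of \eqref{pq} with $\Pi(0)=\mathrm{Id}$.

\begin{lemma}\label{l:jac}
The determinant $\det d\Psi(c)$ is a positive multiple of $\mathcal D(\ell):=\det\int_0^\ell\Pi\,dx$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental matrix of $Z'=MZ$ with $\Phi(0)=\mathrm{Id}$. The derivative of $(u,Y)(\ell)$ with respect to $(-a,-b)$ is $\Phi(\ell)\int_0^\ell\Phi^{-1}$. Now $\Phi^{-1}$ is the adjugate of $\Pi=\Phi/\det\Phi$, and on $2\times2$ matrices the adjugate is linear and preserves determinants. The changes of variables involved preserve orientation.
\end{proof}

For a solution of \eqref{pq}, define
\begin{align*}
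\omega&=\frac{gq}u-gp,& \tilde\omega&=\frac{gq}u-kp=\omega+(1-\theta)p,\\
I&=uu'\omega-\Gamma e'p=g(u'q-Y'p),& N&=u^2\omega-2\Gamma ep=g(uq-2Yp).
\end{align*}
Direct differentiation, using $u'/u=\beta+\Gamma e/u^2$, gives
\begin{gather}
p'=\omega-\theta p,\qquad \omega'=-(1+\beta)\omega-g\beta p,\label{pw}\\
\tilde\omega'=-\theta\tilde\omega-g\beta q/u,\label{tw}\\
I'=0,\qquad N'=g(2bp-aq).\label{IN}
\end{gather}
The identities \eqref{IN} come from the translation and scaling symmetries of \eqref{prof}. Zeros of $p$ are simple for a nontrivial solution. On an interval where $u\le a$, system \eqref{pw} is cooperative. Consequently, on such an interval,
\begin{equation}\label{coop}
\begin{aligned}
p(\bar x)\ge0,\ \omega(\bar x)>0&\ \Longrightarrow\ p>0,\ \omega>0\ \text{ for }x>\bar x,\\
p(\bar x)\le0,\ \omega(\bar x)>0&\ \Longrightarrow\ p<0,\ \omega>0\ \text{ for }x<\bar x.
\end{aligned}
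\end{equation}

\subsection{Disconjugacy}
The next lemma holds for all values of the parameters.

\begin{lemma}\label{l:disc}
For a nontrivial solution of \eqref{pq}, $p$ has at most one zero in $[0,\ell]$.
\end{lemma}

\begin{proof}
Suppose that $p>0$ between consecutive zeros $x_1<x_2$, so that $\omega(x_1)>0>\omega(x_2)$. By \eqref{coop}, $u(x_2)>a$. Hence $u'(x_2)>0$ and $I<0$. Evaluating $I$ at $x_1$ gives $u'(x_1)<0$, so $0<u(x_1)<a$.

Let $x_a\in(x_1,x_2)$ be the point where $u=a$. On $[x_1,x_a]$ we have $\omega>0$ and $q>0$ by \eqref{coop}, and then $\tilde\omega>0$ by \eqref{tw}. On $[x_a,x_2]$ we have $0\le\beta<1$ and $\beta'=au'/u^2>0$.

Put $X=e\omega-e'p$. From \eqref{eeq} and \eqref{pw},
\begin{equation}\label{X}
X'=-(1+\beta)e\omega+\theta v^2p,\qquad (ep)'=e\omega-\theta\big(\tfrac12v^2+b_*\big)p .
\end{equation}
For a constant $A$, put $Q_A=(e-A)\big(\omega+(1+\beta)p\big)-e'p$. Then
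\begin{equation}\label{Q}
Q_A'=\Big[\beta'(e-A)+\tfrac\theta2(1-\beta)v^2+\theta(1+\beta)(A-b_*)+g\beta A\Big]p .
\end{equation}

{\bf (case $b_*\le0$)} On $[x_1,x_a]$,
\[
(X+ep)'=-\beta e\omega+\theta\big(\tfrac12v^2-b_*\big)p\ge0 .
\]
Hence $Q_0(x_a)=(X+ep)(x_a)\ge e\omega(x_1)>0$. By \eqref{Q}, $Q_0$ is nondecreasing on $[x_a,x_2]$. This contradicts $Q_0(x_2)=e\omega(x_2)<0$.

{\bf (case $b_*>0$)} At $x_a$ we have $\Gamma e'p=uu'\omega-I>0$ and $e'=\theta(e-b_*)$. Thus $e(x_a)>b_*$ and $Q_{b_*}(x_a)=(e-b_*)\tilde\omega>0$. By \eqref{Q}, $Q_{b_*}'\ge gb_*\beta p$ on $[x_a,x_2]$ as long as $e\ge b_*$. Since $Q_{b_*}(x_2)=(e-b_*)\omega(x_2)$, there must be a first point $x_b\in(x_a,x_2)$ where $e=b_*$. There,
\[
-e'p(x_b)=Q_{b_*}(x_b)>gb_*\int_{x_a}^{x_b}\beta p\,dx .
\]
On the other hand, \eqref{pw} and $\omega(x_a)>0$ give $\omega(x_b)>-g\int_{x_a}^{x_b}\beta p\,dx$ by variation of constants. Therefore $X(x_b)>0$.

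Now $\Gamma X=I-uv\omega$ and $I<0$. So on $[x_b,x_2]$, $X>0$ implies $\omega<0$, which implies $X'>0$ by \eqref{X}. It follows that $X(x_2)>0$, contradicting $X(x_2)=e\omega(x_2)<0$.
\end{proof}

Let $(p_1,q_1)$ be the solution of \eqref{pq} with initial value $(0,1)$. By Lemma \ref{l:disc}, $\int_0^\ell p_1>0$. Hence, up to a positive factor, there is exactly one solution $(p,q)$ such that
\begin{equation}\label{bal}
\int_0^\ell p\,dx=0,\qquad p<0\ \text{ on }[0,x_*),\qquad p>0\ \text{ on }(x_*,\ell],
\end{equation}
for some $x_*\in(0,\ell)$. Applying $\int_0^\ell\Pi$ to the initial values of these two solutions, we find $-p(0)\,\mathcal D(\ell)=\int_0^\ell p_1\int_0^\ell q$. Thus
\begin{equation}\label{sign}
\sgn\det d\Psi=\sgn\int_0^\ell q\,dx,\qquad ga\int_0^\ell q\,dx=N(0)-N(\ell),
\end{equation}
the second identity following from \eqref{IN}. We write $J=\int_{x_*}^\ell p=\int_0^{x_*}|p|$.

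\subsection{Uniqueness}

\begin{proposition}\label{p:pos}
If $\min\{g,k\}\le\frac12$, then $\det d\Psi>0$ on $\cC$.
\end{proposition}

\begin{proof}
As $\mathcal D(\ell)\sim\ell^2$ for small $\ell$, it suffices to show that $\mathcal D$ never vanishes. Suppose then that the solution \eqref{bal} has $\int_0^\ell q=0$. Note that $q(x_*)>0$ and $\omega(x_*)>0$.

By \eqref{pq}, a positive multiple of $q$ has derivative of the sign of $-kp$. If $k\le0$, this gives $q>0$ everywhere, which is impossible. So $k>0$, and $q$ has at most one zero in $[0,x_*]$.

We also observe that
\begin{equation}\label{prop}
\omega(0)>0\ \Longrightarrow\ \omega>0\ \text{ on }[x_*,\ell].
\end{equation}
Indeed, \eqref{sign} then gives $N(\ell)=N(0)>0$, so $\omega(\ell)>0$. By \eqref{pw}, on $(x_*,\ell]$ the derivative of $\omega\exp\int(1+\beta)$ has the sign of $-\beta$. This function therefore first increases and then decreases, and attains its minimum at an endpoint.

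\medskip
{\bf (case $u(x_*)>a$)} Here $u'>0$ on $[x_*,\ell]$, and $I>0$. We claim that $q>0$ on $[x_*,\ell]$. Otherwise let $x_4$ be its first zero there. We have
\[
I/g=(v+\Gamma e/u)\,q+\big(b-\tfrac12u^2-\gamma e\big)p .
\]
At $x_4$ this gives $0<I/g<\big(b-\frac12u(x_4)^2\big)p(x_4)$. Since $p'(x_4)<0$, the maximum of $p$ on $[x_*,x_4]$ is attained at an interior point $x_3$, where $\Gamma q=\gamma up$. Hence
\[
I/g=\big[vq+\big(b-\tfrac12u^2\big)p\big](x_3)>\big(b-\tfrac12u(x_4)^2\big)p(x_4).
\]
This contradiction proves the claim.

So $q$ changes sign exactly once, from negative to positive, at some $x_2\in(0,x_*)$. If $u(x_2)\ge a$, then $(u-u(x_2))\,q\ge0$ everywhere. By \eqref{pq} and \eqref{bal},
\[
\int_0^\ell q\ge u(x_2)\int_0^\ell\frac qu=\frac{u(x_2)}g\big(p(\ell)-p(0)\big)>0 .
\]
If $u(x_2)<a$, then $\omega>0$ on $[x_2,x_*]$ by its definition, on $[0,x_2]$ by \eqref{coop}, and on $[x_*,\ell]$ by \eqref{prop}. Thus $q>up$ everywhere, and
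\[
\int_0^\ell q>\int_0^\ell\big(u-u(x_*)\big)p\ge0 .
\]
Either way we reach a contradiction.

\medskip
{\bf (case $u(x_*)\le a$)} By \eqref{coop} and \eqref{prop}, $\omega>0$ on $[0,\ell]$; that is, $q>up$. We estimate $\int q$ on each side of $x_*$.

On $[0,x_*)$ we have $\beta<0$ and $p<0$. At a zero of $\tilde\omega$ there, \eqref{tw} would give $\tilde\omega'=-k\beta p<0$. Since $\tilde\omega(x_*)>0$, it follows that $\tilde\omega>0$ on $[0,x_*]$; that is, $q>(k/g)up$. As $up\ge ap$ on this interval, we obtain
\begin{equation}\label{left}
\int_0^{x_*}q\,dx>-\frac ag\min\{g,k\}\,J .
\end{equation}

On $[x_*,\ell]$, put $\chi=q/u>p\ge0$ and $V=p^2/\chi$. By \eqref{pq},
\[
p'=g\chi-(k+1)p,\qquad \chi'=-kp+\Big(g-2+\frac au\Big)\chi .
\]
Therefore
\[
V'=2gp-\frac{ap^2}q-\Big(2k+g-\frac{kp}\chi\Big)V\le2gp-\frac{ap^2}q .
\]
Since $V(x_*)=0<V(\ell)$, we get $a\int_{x_*}^\ell p^2/q<2gJ$. By the Cauchy--Schwarz inequality, $J^2\le\int_{x_*}^\ell q\,\int_{x_*}^\ell p^2/q$, and so
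\begin{equation}\label{right}
\int_{x_*}^\ell q\,dx>\frac a{2g}\,J .
\end{equation}
Adding \eqref{left} and \eqref{right} gives $\int_0^\ell q>\frac ag\big(\frac12-\min\{g,k\}\big)J\ge0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}(i)]
By Corollary \ref{c:mhd}, $\Psi$ is proper of degree one. By Proposition \ref{p:pos}, every root is nondegenerate and contributes $+1$ to the degree. So there is exactly one.
\end{proof}

\subsection{Nonuniqueness}
We take $a=1$ and $b=\frac12$, so that $b_*=0$. The rest points of \eqref{prof} in the $(u,e)$-plane are $Z_-=(1,0)$ and $Z_+=(u_+,e_+)$, where $u_+=(\gamma-1)/(\gamma+1)$ and $e_+=\frac12(1-u_+)^2$. They are the end states of a shock of infinite Mach number.

For $0<u<1$, the Jacobian matrix in the variables $(u,e)$ has positive off-diagonal entries $\Gamma/u$ and $\theta(1-u)$. At $Z_+$ its determinant is $-\theta(1+2/\Gamma)<0$. So $Z_+$ is a saddle, with a stable direction of negative slope and an unstable direction of positive slope.

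The vector $(u',e')$ solves the cooperative linearized system. On the stable branch along which $u'<0<e'$, these signs therefore persist in backward time. That branch stays in the region $\frac12(1-u)^2<e<u(1-u)/\Gamma$ and is monotone, so it comes from $Z_-$. We call it the \emph{shock profile}. Likewise, on the unstable branch along which $u',e'<0$, these signs persist as long as $u,e>0$. We call it the \emph{lower branch}.

\begin{lemma}\label{l:branch}
If $g>\frac12$, the lower branch contains a point $Z_1$, with $u,e>0$, at which $ue'/u'-2e>0$.
\end{lemma}

\begin{proof}
Suppose not. Then $e/u^2$ is nondecreasing along the branch. By \eqref{eeq}, $e''<0$, so the branch leaves the open quadrant at a finite time $x_e$. The monotonicity of $e/u^2$ forces $u\to0$ as $x\to x_e$. Put $s=e/u$. As $u'<0$, we have $0<\Gamma s<1$, so $e\to0$ too. Hence
\[
us'=e'-su'=-\Big(\Gamma s^2-s+\frac\theta2\Big)+o(1)\le-\frac{2g-1}{4\Gamma}+o(1).
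\]
Since $u'>-1$, we have $u\le x_e-x$, so $\int^{x_e}dx/u=\infty$. Thus $s\to-\infty$, which is absurd.
\end{proof}

\begin{proposition}\label{p:neg}
If $\theta\ge1$ and $g>\frac12$, there is a steady solution with $\det d\Psi<0$.
\end{proposition}

\begin{proof}
{\bf (choice of the orbit)} Fix $Z_1$ as in Lemma \ref{l:branch}, and let $2\delta>0$ be the value of $\Gamma(ue'/u'-2e)$ at $Z_1$. Fix $u_s$ with $u_+<u_s<\gamma/(\gamma+1)$. For $u\le u_s$ we have $\beta<0$, and $1+\gamma\beta$ is bounded above by a negative constant. So there is $c_0>0$ such that
\begin{equation}\label{c0}
c_0^2+(1+\theta+\beta)c_0+\theta(1+\gamma\beta)<0\qquad\text{whenever }u\le u_s .
\end{equation}
Choose $0<\eps<\frac12$ with $2\gamma\eps\exp(1+\theta)<c_0\delta$. Then choose $Z_0$ on the shock profile, so close to $Z_-$ that the solution starting from $Z_0$ satisfies
\begin{equation}\label{near}
g|\beta|<\eps^2,\qquad e<\eps,\qquad u>u_s\qquad\text{on }[0,1+1/\eps].
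\end{equation}

By the local structure of a saddle, there is a sequence of solutions, defined on intervals $[0,\ell]$ with $\ell\to\infty$, whose initial and final points tend to $Z_0$ and $Z_1$. Their orbits converge to the union of the arcs from $Z_0$ to $Z_+$ and from $Z_+$ to $Z_1$. Far enough along this sequence, \eqref{near} holds, $0<u<1$ and $e>0$ throughout, $u'<0$ at both ends, and
\[
\Gamma(ue'/u'-2e)>\delta\qquad\text{at }x=\ell .
\]
Since $(u',Y')$ solves $Z'=MZ$, Lemma \ref{l:disc} shows that $u'$ has at most one zero, which would be simple. So $u'<0$ throughout. The time $x_s$ at which $u=u_s$ stays bounded along the sequence.

\medskip
{\bf (location of $x_*$)} By \eqref{pw},
\[
p''+(1+\theta+\beta)p'+\theta(1+\gamma\beta)p=0 .
\]
Let $p(\bar x)=0$ and $p'(\bar x)=1$, with $\bar x\ge x_s$. By \eqref{c0}, $(p'-c_0p)'>0$ at any later point where $p'=c_0p$. Hence
\begin{equation}\label{grow}
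p'>c_0p\qquad\text{on }[\bar x,\ell].
\end{equation}
For $\bar x=x_s$, the integral $\int_0^{x_s}|p|$ stays bounded along the sequence, while $\int_{x_s}^\ell p\to\infty$. We fix a member of the sequence for which $\int_0^\ell p>0$. For $\bar x=\ell$ we have $\int_0^\ell p<0$, by Lemma \ref{l:disc}. By continuity in $\bar x$, the zero $x_*$ in \eqref{bal} lies in $(x_s,\ell)$.

\medskip
{\bf (right endpoint)} Let $(p,q)$ be the solution \eqref{bal}. By \eqref{grow}, $p(\ell)\ge c_0J$. Evaluating $I$ at $x_*$ gives $I<0$. Since $u'<0$, this means that $u\omega>\Gamma e'p/u'$. Therefore
\[
N(\ell)>\Gamma\Big(\frac{ue'}{u'}-2e\Big)p(\ell)>c_0\delta J .
\]

{\bf (left endpoint)} By \eqref{coop}, $R=-\omega/p$ is positive and finite on $[0,x_*)$, and $x_*>x_s>1+1/\eps$. Using \eqref{pw}, \eqref{near}, $\theta\ge1$ and $\beta<0$, we get
\[
R'=R^2+(\theta-1-\beta)R+g\beta\ge R^2-\eps^2\qquad\text{on }[0,1+1/\eps].
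\]
If $R\ge2\eps$ at a point of $[0,1]$, then $R'\ge\frac34R^2$ from that point on, and $R$ would blow up within time $2/(3\eps)$. So $R<2\eps$ on $[0,1]$. There $p'/p=-\theta-R\ge-1-\theta$, whence $J\ge\exp(-1-\theta)|p(0)|$. It follows that
\[
N(0)=(u^2R+2\Gamma e)|p|\,\big|_{x=0}\le2\gamma\eps\exp(1+\theta)\,J<c_0\delta J .
\]
Thus $N(0)<N(\ell)$, and $\det d\Psi<0$ by \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}(ii)]
By the implicit function theorem, the root with negative Jacobian given by Proposition \ref{p:neg} persists under small changes of the data and of $\theta$. When $\gamma>3/2$ the proposition applies at $\theta=1$, so such a root also exists for all $\theta$ near $1$.

By Sard's theorem we may perturb $z_1$ to a regular value of $\Psi$. Since the degree is one, there are then at least two further roots, with positive Jacobian. These three nondegenerate roots persist for an open set of data.

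Finally, if $\gamma\le3/2$ then $1/(2\Gamma)\ge1$, so (i) and (ii) together cover all $\theta>0$.
\end{proof}

\begin{remark}
The stability index of a steady solution is $-1$ when its Evans function has an odd number of zeros in $\Re\lambda>0$. This index equals $\sgn\det d\Psi$; see \cite[\S\S2.2--2.3]{MZ} and \cite[\S6]{BMZ}. The solution of Proposition \ref{p:neg} therefore has a positive real eigenvalue. So large-amplitude spectral stability, like uniqueness, fails for polytropic gases in the range of Theorem \ref{t:poly}(ii).
\end{remark}

\end{document}
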